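\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{The local Nahm transform on arbitrary open sets, and its image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}[thm]{Problem}
\newtheorem*{rmk}{Remark}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
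\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We extend Y. Li's local Nahm transform from smooth balls to all open subsets of $\R^4$, with no condition on the topology, the boundary or the growth of the connection, and we determine its image. The outcome is a bijection between ASD connections and a class of ADHM data on Hilbert spaces. We also classify all solutions of the ADHM equation in bounded Hermitian operators: they correspond bijectively to compactly supported connections with sources.
\end{abstract}

\section{Introduction}

Two questions about ASD connections on an open set $\Omega\subset\R^4$ are treated here: the \textbf{reconstruction} of a connection from the solutions of its Dirac equation (`Dirac fields'), and the \textbf{classification} of the operators which arise in the process.

The \textbf{ADHM construction} \cite{ADHM} describes finite energy instantons by matrices. These can be extracted from Dirac fields \cite{CG}\cite{DK}, and the same mechanism underlies the \textbf{Nahm transform} \cite{Nahm}\cite{BvB}. The idea of a local, infinite dimensional version goes back to Witten \cite{Witten}; see also \cite{Guha}. The closest earlier result is Theorem 1.1 of Li \cite{Li}. There $\bar\Omega$ is diffeomorphic to a closed ball, and the connection is smooth up to the boundary. Li compresses the coordinate functions to the \textbf{Bergman space} of $L^2$ Dirac fields, and obtains bounded Hermitian operators satisfying the \textbf{ADHM equation}
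\begin{equation}\label{ADHM}
[T_1,T_2]+[T_3,T_4]=[T_1,T_3]+[T_4,T_2]=[T_1,T_4]+[T_2,T_3]=0.
\end{equation}
He then recovers the connection from them, using a compactness argument and an index computation on the ball. Which solutions of (\ref{ADHM}) occur is not determined there. Later Ward \cite{Ward} gave an ADHM construction from boundary data on a ball, which he expects to miss some solutions, and asked for a complete one. Our parametrisation is complete, though it is by operators rather than by boundary values.

Let $\sigma_1,\dots,\sigma_4$ be the $2\times2$ unitary matrices representing the quaternions $1,-\mathbf i,-\mathbf j,-\mathbf k$. We identify $y\in\R^4$ with $\sum y_\mu\sigma_\mu$ and write $\bar y$ for its adjoint. Hilbert spaces are complex and, apart from one auxiliary ultraproduct, separable. We write $K^2$ for rows with entries in $K$, on which matrices act from the right.

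\begin{defn}
\textbf{ADHM data} consist of Hilbert spaces $K,W$ and bounded maps $a,b:W\to K^2$, such that $\cD_yw=aw-(bw)y$ satisfies
\begin{equation}\label{monad}
\cD_y\cD_y^*=\Delta_y\oplus\Delta_y\qquad\text{for all }y\in\R^4,
\end{equation}
for some operators $\Delta_y$ on $K$. The point $y$ is \textbf{regular} if $\Delta_y$ is invertible. The \textbf{inverse transform} is the bundle $\ker\cD_y\subset W$ over the regular points, with the subbundle connection.

A morphism is a pair of bounded maps $U:W\to W'$, $g:K\to K'$ with $\cD'_yU=g\cD_y$ for all $y$. It is an isomorphism if $U$ is unitary and $g$ is invertible. Data are \textbf{ideal} if $\ker\cD_y=0$ for almost every $y$, and \textbf{pure} if they have no nonzero ideal direct summand.
\end{defn}

For Hermitian $T_\mu$ on $K$, put $W=K^2$, $b=1$ and $aw=\sum T_\mu w\sigma_\mu$. Then (\ref{monad}) is equivalent to (\ref{ADHM}), and $\Delta_y=\sum(T_\mu-y_\mu)^2$. We call these \textbf{operator data}. Their isomorphisms are the unitary equivalences, and their summands are the reducing subspaces.

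Our bundles may have zero, finite or countably infinite rank on each component of the base.

\begin{thm}\label{reconstruction}
(\textbf{Local Nahm transform}, \cf Chapters \ref{transform} and \ref{inverse})
Let $\Omega\subset\R^4$ be any nonempty open set. Every smooth ASD connection $(E,A)$ on a Hermitian bundle over $\Omega$ canonically determines ADHM data, regular at all $y\notin\partial\Omega$. Their inverse transform is canonically isomorphic to $(E,A)$ over $\Omega$, and is zero outside $\bar\Omega$. For bounded $\Omega$ they are the operator data on the Bergman space.
\end{thm}

Nothing is assumed about $A$ near $\partial\Omega$ or at infinity, so all infinite energy connections on $\R^4$ are included. Our main result is the converse. Here `quasi-every' means outside a set of zero Newtonian capacity.

\begin{thm}\label{image}
(\textbf{The image}, \cf Chapter \ref{imagechapter})
For any nonempty open $\Omega\subset\R^4$, the local Nahm transform is a bijection, on isomorphism classes and on isomorphisms, from ASD connections over $\Omega$ to ADHM data such that
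\begin{enumerate}
\item[(i)] every $y\in\Omega$ is regular;
\item[(ii)] $\ker\cD_y=0$ for quasi-every $y\notin\Omega$;
\item[(iii)] the data are pure.
\end{enumerate}
Data satisfying only (i) and (ii) are the direct sum of a local Nahm transform and ideal data.
\end{thm}

On domains such as those of \cite{Li}, capacity drops out of the statement.

\begin{cor}\label{lipschitz}
Let $\Omega$ be a bounded Lipschitz open set with connected exterior. ASD connections over $\Omega$, up to gauge, correspond bijectively to unitary equivalence classes of bounded Hermitian solutions of (\ref{ADHM}) with two properties: $\sum(T_\mu-y_\mu)^2$ is invertible for all $y\notin\partial\Omega$, and there is no nonzero reducing subspace on which the $T_\mu$ commute.
\end{cor}

The second question remains when no invertibility is assumed.

\begin{Problem}
Describe all bounded Hermitian solutions of (\ref{ADHM}).
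\end{Problem}

One might expect a commuting part plus the transform of a rough ASD connection. This is false (Example \ref{nonASD}). One must allow a \textbf{source} $\Phi$, and replace the ASD equation by the weak form of $F^+=(\Phi^*\Phi)_0$, where the subscript means the trace free part in the spinor indices. The precise notion is Definition \ref{sourcedef}.

\begin{thm}\label{classification}
(\textbf{Classification}, \cf Chapter \ref{sources})
The local Nahm transform extends to a bijection, on isomorphism classes and on isomorphisms, from compactly supported connections with sources to bounded Hermitian solutions of (\ref{ADHM}). The underlying bundle is $E_y\cong\ker\cD_y$ for almost every $y$. Operator data are ideal if and only if the $T_\mu$ commute.
\end{thm}

\begin{rmk}
Theorem \ref{classification} concerns equation (\ref{ADHM}); we do not treat sources with unbounded support. The proofs use no index theory and do not depend on \cite{Li}. Identities taken from earlier work are credited where they appear.
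\end{rmk}

\section{The local Nahm transform}\label{transform}

We build ADHM data from an ASD connection. The key is an integral identity which supplies the inner product on $W$.

\subsection{Conventions}

For any $2\times2$ matrix $M$,
\begin{equation}\label{fierz}
\sum_\mu\bar\sigma_\mu M\sigma_\mu=2\tr M,\qquad
\sum_\mu\sigma_\mu\tr(\bar\sigma_\mu M)=2M,\qquad
\sum_\mu\bar\sigma_\mu\sigma_\nu\bar\sigma_\mu=-2\bar\sigma_\nu .
\end{equation}
Scalars are identified with multiples of the identity matrix, and matrices carry the Hilbert--Schmidt norm. Spinors are columns, that is, sections of $E\otimes S$, where $S=\C^2$ has basis $e_1,e_2$. Put $D=\sum\sigma_\mu\nabla_\mu$, $\bar D=\sum\bar\sigma_\mu\nabla_\mu$ and $\nabla^2=\sum\nabla_\mu^2$. The formal adjoint of $D$ is $-\bar D$, and
\[
\bar DD=\nabla^2+\mathsf F,\qquad \mathsf F=\tfrac12\sum\bar\sigma_\mu\sigma_\nu F_{\mu\nu}.
\]
The term $\mathsf F$ is trace free, and vanishes exactly when $A$ is ASD. A \textbf{Dirac field} is a spinor with $\bar D\psi=0$. In infinite rank, connection forms are assumed smooth in the operator norm, so the interior elliptic estimates hold as usual.

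Write $X=x-y$, $r=|X|$ and $\rho=(1+|x|^2)^{1/2}$. For a section $\phi$ of $E$, and a matrix $M$ of such sections,
\begin{equation}\label{basic}
|D\phi|^2=2|\nabla\phi|^2,\qquad \tr(\bar XD\phi)=2X\cdot\nabla\phi,\qquad \bar D(MX)=(\bar DM)X+2\tr M .
\end{equation}

\subsection{The spaces $K$ and $W$}

Let $(E,A)$ be ASD over $\Omega$. Let $K$ be the Hilbert space of Dirac fields with $\psi/\rho\in L^2$. We view $K^2$ as the space of matrices with columns in $K$. Let $\cV$ and $\cU$ be the completions of $C_c^\infty(\Omega,E)$ in the norms
\[
\norm{\theta}_\cV^2=\int|\nabla\theta|^2,\qquad
\norm{\phi}_\cU^2=\int\rho^{-4}|\nabla\phi|^2+\rho^{-8}|\phi|^2 .
\]
The inequalities of Kato and Hardy give $\norm{\theta/r}_{L^2}\le\norm\theta_\cV$ for every $y$. Hence $\theta\mapsto r^2\theta$ is bounded from $\cV$ to $\cU$.

\begin{defn}
The \textbf{local Nahm transform} of $(E,A)$ consists of $K$, the space
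\[
W=\{w=(\psi,\psi',\phi)\in K^2\times K^2\times\cU:\ D\phi=\psi'-\psi x\},
\]
and the maps $bw=\psi$, $aw=\psi'$.
\end{defn}

This is modelled on the spinorial proof of the ADHM theorem \cite{CG}\cite{DK}. The space $W$ is closed in the product. By (\ref{basic}), its elements satisfy
\begin{equation}\label{Weq}
\cD_yw=D\phi+\psi X,\qquad \nabla^2\phi=-2\tr\psi ,
\end{equation}
so $\phi$ is smooth. Extending $E$ by the zero bundle over $\R^4\setminus\bar\Omega$ changes none of these spaces. We do so, and the arguments below then apply to all $y\notin\partial\Omega$. For such $y$, interior estimates show that
\[
N_y(k)=\int_\Omega r^{-2}|k|^2
\]
is the square of an equivalent Hilbert norm on $K$.

\begin{prop}\label{normidentity}
(Norm identity) For $w\in W$, the quantity
\begin{equation}\label{norm}
\norm w^2:=4\pi^2|\phi(y)|^2+N_y(\cD_yw)
\end{equation}
does not depend on $y\notin\partial\Omega$.
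\end{prop}

\begin{proof}
Take $y\ne y'$, and write $d=y-y'$, $X'=x-y'$, $r'=|X'|$. Put $p=(\cD_yw)d^{-1}$ and $p'=(\cD_{y'}w)d^{-1}$, which lie in $K^2$. By (\ref{Weq}), $p'-p=\psi$ and $D\phi=pX'-p'X$. Set
\[
\lambda=\frac{|d|^2}{r^2r'^2},\qquad Y=\lambda(pX'+p'X),\qquad Z=\lambda\Big(\frac X{r^2}-\frac{X'}{r'^2}\Big).
\]
Then
\begin{equation}\label{pointwise}
\operatorname{Re}\ip{Y}{D\phi}=r^{-2}|\cD_yw|^2-r'^{-2}|\cD_{y'}w|^2 .
\end{equation}
Using (\ref{basic}), and then $pX'=D\phi+p'X$, we find
\begin{align*}
\tr\bar D(\lambda pX')&=\lambda\{2\tr p-2r^{-2}\tr(\bar XpX')\}
=\lambda\{2\tr(p-p')-4r^{-2}X\cdot\nabla\phi\},\\
\tr\bar D(\lambda p'X)&=\lambda\{2\tr(p'-p)+4r'^{-2}X'\cdot\nabla\phi\},
\end{align*}
the second line by symmetry. Thus $\tr\bar DY=-4Z\cdot\nabla\phi$. The poles of $Y$ have order two and contribute no boundary term, so
\[
\int\ip Y{D\eta}=4\int\ip{Z\cdot\nabla\phi}\eta\qquad\text{for }\eta\in C_c^\infty(\Omega,E).
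\]
As a vector field, $Z=\frac12|d|^2(r^{-2}\nabla r'^{-2}-r'^{-2}\nabla r^{-2})$, so $\operatorname{div}Z=2\pi^2(\delta_y-\delta_{y'})$.

Choose $\eta_n\in C_c^\infty(\Omega,E)$ converging to $\phi$ in $\cU$, and equal to $\phi$ on a fixed neighbourhood of $y,y'$. Outside that neighbourhood $|Y|\le C\rho^{-3}(|p|+|p'|)$ and $|Z|\le C\rho^{-6}$. So we may pass to the limit in the last identity, and in $\int Z\cdot\nabla|\eta_n|^2$. This gives
\[
\operatorname{Re}\int\ip Y{D\phi}=2\int Z\cdot\nabla|\phi|^2=-4\pi^2\big(|\phi(y)|^2-|\phi(y')|^2\big).
\]
Compare with (\ref{pointwise}).
\end{proof}

\subsection{Nonsingularity}

\begin{prop}\label{onto}
For $y\notin\partial\Omega$, the map $w\mapsto(\phi(y),\cD_yw)$ is an isomorphism of Banach spaces $W\to E_y\oplus K^2$.
\end{prop}

\begin{proof}
The map is bounded by interior estimates. If $w$ is in its kernel, then (\ref{norm}) vanishes at every point of $\Omega$, which forces $w=0$.

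For surjectivity, fix $\xi\in E_y$ and $u\in K^2$. For a section $\phi$, put
\[
\psi[\phi]=(u-D\phi)X^{-1},\qquad e[\phi]=\nabla^2\phi+2\tr\psi[\phi].
\]
Away from $y$, (\ref{basic}) gives
\[
(\bar D\psi[\phi])X=-e[\phi],\qquad e[\phi+r^2\theta]=e[\phi]+r^2\nabla^2\theta .
\]
Choose $\phi_1\in C_c^\infty(\Omega,E)$ with $\phi_1(y)=\xi$ and $D\phi_1(y)=u(y)$. This is possible because the $\sigma_\mu$ span all matrices. Then $\psi[\phi_1]$ is bounded near $y$, so $\psi[\phi_1]/r$ and $e[\phi_1]/r$ are in $L^2$. By Hardy's inequality, $e[\phi_1]/r^2$ is a bounded functional on $\cV$. Hence some $\theta\in\cV$ solves $\nabla^2\theta=-e[\phi_1]/r^2$.

Let $\phi=\phi_1+r^2\theta\in\cU$ and $\psi=\psi[\phi]$. Then $\bar D\psi=0$ away from $y$. Also $\psi/r\in L^2$, because
\[
r^{-1}|D(r^2\theta)X^{-1}|\le C(|\nabla\theta|+|\theta|/r).
\]
There are cutoff functions around $y$ whose gradients tend to zero in $L^2$, so $\bar D\psi=0$ across $y$. Thus $\psi\in K^2$, and $w=(\psi,u+\psi y,\phi)$ is an element of $W$ with $\cD_yw=u$. Finally $\phi$ is smooth and $(\phi-\phi_1)/r^3=\theta/r\in L^2$, so $\phi(y)=\xi$.
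\end{proof}

Consequently (\ref{norm}) is a Hilbert norm on $W$, which we use from now on.

\begin{cor}\label{green}
The local Nahm transform satisfies (\ref{monad}). Every $y\notin\partial\Omega$ is regular, and $\ip{\Delta_y^{-1}k}k=N_y(k)$.
\end{cor}

\begin{proof}
Write $N_y(k)=\ip{\mathsf N_yk}k$. The map $\cD_y$ is unitary from $(\ker\cD_y)^\perp$ onto $(K^2,N_y)$. This says that $\cD_y\cD_y^*=\mathsf N_y^{-1}\oplus\mathsf N_y^{-1}$. Condition (\ref{monad}) is polynomial in $y$ and holds on an open set, so it holds everywhere.
\end{proof}

\subsection{Bounded domains}\label{bounded}

Suppose $\Omega$ is bounded. Then $\cU=W_0^{1,2}$, and $K$ is the Bergman space, to which we give the $L^2$ norm. Letting $y\to\infty$ in (\ref{norm}) shows that $\norm w=\norm\psi_{L^2}$. Given $\psi\in K^2$, solve $\nabla^2\phi=-2\tr\psi$ in $W_0^{1,2}$; then $\psi'=\psi x+D\phi$ lies in $K^2$. So $b$ is unitary. Since $D\phi\perp K^2$, we get $\psi'=\sum T_\mu\psi\sigma_\mu$, where $T_\mu$ is the compression of $x_\mu$ to $K$. These are the operators of \cite{Li}.

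\section{The inverse construction}\label{inverse}

Starting from arbitrary ADHM data, we produce a connection and its Dirac fields, and deduce Theorem \ref{reconstruction}. We then introduce a regularisation which gives access to the points that are not regular.

\subsection{Dirac fields from ADHM data}

For every $y$, let $P_y$ be the orthogonal projection onto $\ker\cD_y$. On the regular set put $\Gamma=\Delta_y^{-1}$, so that $P=1-\cD^*\Gamma\cD$. For $w\in W$ and $k\in K$, define a section and a spinor of the inverse transform by
\[
\phi_w=\frac1{2\pi}Pw,\qquad
\psi_k=\frac1\pi\begin{pmatrix}Pb^*(\Gamma k,0)\\ Pb^*(0,\Gamma k)\end{pmatrix}.
\]
For $u\in K^2$, let $\psi_u$ be the matrix with columns $\psi_{u_1},\psi_{u_2}$. Then $\psi_{uM}=\psi_uM$ and $\tr\psi_u=\pi^{-1}Pb^*\Gamma u$. The following identities are classical for matrices \cite{CG}\cite{Osborn}.

\begin{prop}\label{identities}
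The inverse transform is ASD, and
\begin{gather}
D\phi_w=\psi_{aw}-\psi_{bw}x,\qquad \bar D\psi_k=0,\qquad \nabla^2\phi_w=-2\tr\psi_{bw},\label{fields}\\
4\pi^2|\psi_k|^2=-\nabla^2\ip{\Gamma k}k.\label{density}
\end{gather}
\end{prop}

\begin{proof}
The leading term of (\ref{monad}) shows that $bb^*=\Delta_\infty\oplus\Delta_\infty$, where $\Delta_\infty$ is the coefficient of $|y|^2$ in $\Delta_y$. Write $\cD b^*u=\sum B_\nu u\sigma_\nu$, with operators $B_\nu$ on $K$. Differentiating (\ref{monad}) gives
\[
-\partial_\mu\Delta=B_\mu+B_\mu^*+\sum_{\nu\ne\mu}(B_\nu-B_\nu^*)\bar\sigma_\mu\sigma_\nu .
\]
So $B_\mu=B_\mu^*=-\frac12\partial_\mu\Delta$, and $\partial_\mu\Gamma=2\Gamma B_\mu\Gamma$.

Since $P\cD^*=0$, we have $P(\partial_\mu P)w=Pb^*(\Gamma\cD w\,\bar\sigma_\mu)$. Hence $\nabla_\mu\phi_w=\frac12\tr(\psi_{\cD w}\bar\sigma_\mu)$, and (\ref{fierz}) gives the first identity. Next, for all $u\in K^2$,
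\[
\pi\tr\bar D\psi_u=\sum_\mu P\partial_\mu(Pb^*\Gamma u\bar\sigma_\mu)
=Pb^*\Gamma\Big\{\sum_{\mu,\nu}B_\nu\Gamma u\,\bar\sigma_\mu\sigma_\nu\bar\sigma_\mu+2\sum_\mu B_\mu\Gamma u\,\bar\sigma_\mu\Big\}=0,
\]
which proves the second. Therefore $\bar DD\phi_w=-2\tr\psi_{bw}$ is a scalar matrix. This gives the third identity, and also $\mathsf F\phi_w=0$ for all $w$, so $\mathsf F=0$. Finally,
\[
\pi^2|\psi_k|^2=2\Big\langle\Big(\Gamma\Delta_\infty\Gamma-\sum\Gamma B_\mu\Gamma B_\mu\Gamma\Big)k,k\Big\rangle,
\]
while $\nabla^2\Gamma=8\sum\Gamma B_\mu\Gamma B_\mu\Gamma-8\Gamma\Delta_\infty\Gamma$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{proof}[Proof of Theorem \ref{reconstruction}]
Take the transform of $(E,A)$. For $y\notin\partial\Omega$, define $\alpha_y:W\to E_y$ by $\alpha_yw=2\pi\phi(y)$. It depends smoothly on $y$ by interior estimates. By (\ref{norm}) and Proposition \ref{onto}, it is unitary on $\ker\cD_y$ and zero on the orthogonal complement. Thus $\alpha$ is a unitary bundle isomorphism carrying $\phi_w$ to $\phi$.

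If $w\in\ker\cD_y$, both $\phi_w$ and $\phi$ have zero covariant derivative at $y$, by (\ref{fields}) and (\ref{Weq}). Such sections span the fibre at $y$, so $\alpha$ preserves the connections. The remaining claims are Corollary \ref{green} and Section \ref{bounded}.
\end{proof}

Comparing (\ref{fields}) with (\ref{Weq}), and using that $\cD_y$ is onto, we also see that $\alpha\psi_k=k$.

\begin{lem}\label{rigidity}
(Rigidity) Let $(U,g)$ be a morphism from data regular on $\Omega$ to the transform $\hat\cD$ of a connection over $\Omega$. If $\hat P_yU=0$ for all $y\in\Omega$, then $U=0$ and $g=0$.
\end{lem}

\begin{proof}
The component $\phi$ of any $Uw$ vanishes. By (\ref{Weq}), the matrix $g\cD_yw=\hat\cD_yUw$ of Dirac fields vanishes at the point $y$. Since $\cD_y$ is onto for each $y\in\Omega$, we get $g=0$. Then $\hat\cD_yU=0$ and $\hat P_yU=0$, so $U=0$.
\end{proof}

\subsection{Regularisation}

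Given ADHM data and $\epsilon>0$, define new data on $K$ and $W\oplus K^2\oplus K^2$ by
\[
\cD^\epsilon_y(w,u,v)=\cD_yw+\sqrt\epsilon\,(u-vy),\qquad \Delta_y^\epsilon=\Delta_y+\epsilon(1+|y|^2).
\]
These are regular everywhere. They give an ASD bundle $E^\epsilon$ over $\R^4$, with fields $\phi^\epsilon_w$ and $\psi^\epsilon_k$. For $w\in W$, (\ref{fields}) holds with the original $a$ and $b$. In particular
\begin{equation}\label{gradient}
|\nabla\phi^\epsilon_w|^2\le\rho^2\big(|\psi^\epsilon_{aw}|^2+|\psi^\epsilon_{bw}|^2\big).
\end{equation}

\begin{lem}\label{reg}
Let $k\in K$, $w,w'\in W$ and $y\in\R^4$.
\begin{enumerate}
\item[(a)] $\int r^{-2}|\psi^\epsilon_k|^2=\ip{(\Delta^\epsilon_y)^{-1}k}k$ and $\int|\psi_k^\epsilon|^2=\ip{(\Delta_\infty+\epsilon)^{-1}k}k$.
\item[(b)] $\ip{P^\epsilon_yw}{w'}\to\ip{P_yw}{w'}$ as $\epsilon\to0$.
\item[(c)] On the regular set $|\psi_k^\epsilon|\to|\psi_k|$. If $y$ is regular, the integral of $r^{-2}|\psi_k|^2$ over the regular set is at most $\ip{\Delta_y^{-1}k}k$.
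\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\ip{(\Delta_y^\epsilon)^{-1}k}k$ tends to zero at infinity. So (\ref{density}) and Green's representation on large balls give the first formula. For the second, multiply by $R^2$, average over $|y|=R$, and let $R\to\infty$. The average of $r^{-2}$ is $\max(R,|x|)^{-2}$, so monotone convergence applies.

(b) With $\delta=\epsilon(1+|y|^2)$, the left side is $\ip{\delta(\cD_y^*\cD_y+\delta)^{-1}w}{w'}$. Apply the spectral theorem.

(c) On the regular set $(\Delta^\epsilon)^{-1}\to\Gamma$ locally smoothly. Use (\ref{density}), (a) and Fatou's lemma.
\end{proof}

\section{The image of the transform}\label{imagechapter}

We show that condition (ii) is the Dirichlet condition in disguise, and then compare given data with the transform of their own bundle.

\subsection{The boundary condition}

We use two facts of potential theory (\cite[Chapter 4]{HKM}, \cite[Theorem 9.1.3]{AH}).
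\begin{itemize}
\item If continuous functions converge in $W^{1,2}$ of a ball and also pointwise everywhere, the pointwise limit is quasi-continuous there.
\item A quasi-continuous function in $W^{1,2}(\R^4)$ lies in $W_0^{1,2}(\Omega)$ if and only if it vanishes at quasi-every point outside $\Omega$.
\end{itemize}

\begin{lem}\label{qc}
Suppose the data have a regular point. Then $m_w(y)=|P_yw|$ is quasi-continuous on $\R^4$, and is the weak limit of $|P^\epsilon w|$ in $W^{1,2}_{\rm loc}$.
\end{lem}

\begin{proof}
By Lemma \ref{reg}(a) at a regular point, $\psi_k^\epsilon/\rho$ is bounded in $L^2$. By (\ref{gradient}) and Kato's inequality, the continuous functions $|P^\epsilon w|$ are bounded in $W^{1,2}_{\rm loc}$. They converge to $m_w$ at every point, and hence weakly. By Mazur's lemma, convex combinations of tails converge to $m_w$ strongly on any given ball, and still at every point.
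\end{proof}

\begin{prop}\label{necessary}
The local Nahm transform satisfies (ii).
\end{prop}

\begin{proof}
Fix $y\in\Omega$. By Lemma \ref{reg}(a) and Corollary \ref{green},
\[
\lim_{\epsilon\to0}\int_{\R^4}r^{-2}|\psi^\epsilon_k|^2=N_y(k)=\int_\Omega r^{-2}|\psi_k|^2 .
\]
Fatou's lemma on $\Omega$ now shows that $\psi_k^\epsilon/r\to0$ in $L^2(\R^4\setminus\Omega)$. By (\ref{gradient}) and Lemma \ref{qc}, $\nabla m_w=0$ almost everywhere outside $\Omega$.

Let $w=(\psi,\psi',\phi)$, and let $m$ be $2\pi|\phi|$ extended by zero. Since $\phi\in\cU$, we have $\beta m\in W^{1,2}_0(\Omega)$ for every $\beta\in C_c^\infty(\R^4)$. The function $m_w-m\in W^{1,2}_{\rm loc}(\R^4)$ vanishes on $\Omega$, and its gradient vanishes almost everywhere. So it is zero almost everywhere. Thus $\beta m_w\in W_0^{1,2}(\Omega)$, and $m_w=0$ quasi-everywhere outside $\Omega$. Let $w$ run through a countable dense set.
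\end{proof}

\begin{prop}\label{dirichlet}
If ADHM data satisfy (i) and (ii), then $\psi_k/\rho\in L^2(\Omega)$, and $\phi_w$ lies in the space $\cU$ of the inverse transform over $\Omega$.
\end{prop}

\begin{proof}
The first claim is Lemma \ref{reg}(c). By (\ref{fields}) it gives $\rho^{-2}\nabla\phi_w\in L^2(\Omega)$. Also $\phi_w$ is bounded. So $\beta_R\phi_w\to\phi_w$ in the norm of $\cU$, for standard cutoffs $\beta_R\ge0$ at radius $R\to\infty$. It remains to show that $\phi=\beta_R\phi_w$ lies in $W_0^{1,2}(\Omega,E)$.

By (ii) and Lemma \ref{qc}, $|\phi|\in W_0^{1,2}(\Omega)$. Hence $\zeta_\delta=\min(1,|\phi|/\delta)$ is a limit, in $W^{1,2}$ and almost everywhere, of functions in $C_c^\infty(\Omega)$ with values in $[0,1]$. As $\phi$ is bounded and $\nabla\phi\in L^2$, it follows that $\zeta_\delta\phi\in W^{1,2}_0(\Omega,E)$. The gradient of $(1-\zeta_\delta)\phi$ is supported in $\{|\phi|\le\delta\}$ and bounded by $2|\nabla\phi|$. Since $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$, we get $\zeta_\delta\phi\to\phi$ in $W^{1,2}$ as $\delta\to0$.
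\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{image}]
A transform satisfies (i) and (ii) by Corollary \ref{green} and Proposition \ref{necessary}. The kernel bundle of an ideal summand vanishes on all of $\Omega$, by continuity. Lemma \ref{rigidity}, applied to the inclusion, shows that the summand is zero. This is (iii).

Isomorphisms of connections induce isomorphisms of transforms, and conversely through $\alpha$. These operations are mutually inverse, because by Lemma \ref{rigidity} two isomorphisms of transforms which agree on the kernel bundles are equal.

Now let $(K,W,a,b)$ satisfy (i) and (ii). Let $(E,A)$ be the inverse transform over $\Omega$, and mark its local Nahm transform with hats. By Propositions \ref{identities} and \ref{dirichlet}, the maps
\[
\Psi k=\psi_k,\qquad \Theta w=(\psi_{bw},\psi_{aw},\phi_w)
\]
take values in $\hat K$ and $\hat W$, and $\hat\cD_y\Theta=\Psi\cD_y$. They are bounded by Lemma \ref{reg}(c) and (\ref{norm}). For $y\in\Omega$ we have $\alpha_y\Theta=P_y$. So $\Theta$ maps $\ker\cD_y$ unitarily onto $\ker\hat\cD_y$, and $\hat P_y\Theta=\Theta P_y$.

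We claim that $\Theta^*$ is also part of a morphism. It maps $\ker\hat\cD_y$ into $\ker\cD_y$, so for $y\in\Omega$
\[
\cD_y\Theta^*=\cD_y\Theta^*\hat\cD_y^*\hat\Delta_y^{-1}\hat\cD_y=s_y\hat\cD_y,\qquad s_y=\Delta_y\Psi^*\hat\Delta_y^{-1}.
\]
Differentiating in $y_\mu$ gives, with no summation,
\[
(\partial_\mu s)(\hat\cD_yw)\bar\sigma_\mu=s\hat bw-b\Theta^*w .
\]
The right side is independent of $\mu$, the map $\hat\cD_y$ is onto, and the $\bar\sigma_\mu$ are linearly independent. Hence $\partial_\mu s=0$. So $\cD_y\Theta^*=s\hat\cD_y$ holds on a ball with a constant $s$. Both sides are affine in $y$, so it holds everywhere.

The morphism $(1-\Theta\Theta^*,1-\Psi s)$ of the hatted data satisfies $\hat P_y(1-\Theta\Theta^*)=0$ on $\Omega$. By Lemma \ref{rigidity}, $\Theta\Theta^*=1$ and $\Psi s=1$. Therefore
\[
W=\Theta^*\hat W\oplus\ker\Theta,\qquad K=s\hat K\oplus\ker\Psi,
\]
where the first sum is orthogonal, and $\cD_y$ is block diagonal. The first block is isomorphic to the transform of $(E,A)$. The second has zero kernel on $\Omega$, and quasi-everywhere outside $\Omega$. So it is ideal, and it vanishes if (iii) holds.
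\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{lipschitz}]
By the last statement of Theorem \ref{classification}, proved below, the condition on reducing subspaces is purity. So transforms have both properties. Conversely, let operator data be regular off $\partial\Omega$. Then $P_y=0$ for large $|y|$, and hence on the whole exterior by connectedness. Thus $m_w\in W^{1,2}(\R^4)$ vanishes outside $\bar\Omega$. For Lipschitz $\Omega$ this implies $m_w\in W_0^{1,2}(\Omega)$, and (ii) follows from Lemma \ref{qc}. Apply Theorem \ref{image}.
\end{proof}

Li expected invertibility to fail on the boundary. The next result says exactly where it fails.

\begin{cor}
Suppose $E$ has nowhere zero rank. A point $y\in\partial\Omega$ is regular for the transform if and only if, for some ball $B$ around $y$, the set $B\setminus\Omega$ has zero capacity and $(E,A)$ extends smoothly across it.
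\end{cor}

\begin{proof}
On a ball $B$ of regular points, the inverse transform extends $(E,A)$ and has nonzero rank. So $B\setminus\Omega$ has zero capacity by (ii). Conversely, the transform of an extension to $\Omega\cup B$ satisfies (i)--(iii) for $\Omega$. It is therefore the transform of $(E,A)$.
\end{proof}

\begin{rmk}
The word `quasi-every' is sharp. Consider the transform of the trivial line bundle on a ball. It is also a transform over the punctured ball, although its kernel at the puncture is nonzero. It is not a transform over the ball minus a closed $3$-disc, although there (ii) fails only on a null set.
\end{rmk}

\begin{rmk}
The usual ADHM matrices of a finite energy instanton on $\R^4$ are pure. Indeed, on an ideal summand (\ref{density}) would make $\ip{\Gamma k}k$ harmonic and decaying. So for such instantons the local Nahm transform returns the classical data.
\end{rmk}

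\section{Connections with sources}\label{sources}

This Chapter proves Theorem \ref{classification}. Uniqueness comes from the maximum principle on the dual $\R^4$, and existence from the limit $\epsilon\to0$ of the regularisation.

\subsection{The transform}

\begin{defn}\label{sourcedef}
A compactly supported \textbf{connection with sources} consists of:
\begin{itemize}
\item a measurable field of Hilbert spaces $E$ on $\R^4$, zero outside a bounded set, and a dense subspace $\cV\subset\cL=L^2(E)$ stable under $C^\infty(\R^4)$;
\item skew-symmetric operators $\nabla_\mu:\cV\to\cL$ obeying the Leibniz rule;
\item a Hilbert space $\cN$ with a compactly supported spectral measure on $\R^4$, and a $C^\infty(\R^4)$-linear map $\Phi:\cV\otimes S\to\cN$.
\end{itemize}
Put $\cM=(\cL\otimes S)\oplus\cN$ and $\fD=(D,\Phi):\cV\otimes S\to\cM$. We require the \textbf{Weitzenb\"ock condition}
\[
\norm{\fD\chi}^2=Q(\chi_1)+Q(\chi_2),
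\]
for a quadratic form $Q$ under which $\cV$ is complete. An isomorphism is a measurable unitary gauge transformation, together with a unitary of the spaces $\cN$, preserving all this structure.
\end{defn}

Necessarily $Q(\phi)=\norm{\nabla\phi}^2+\frac12\sum_j\norm{\Phi(\phi e_j)}^2$. From $\norm\phi^2=-2\operatorname{Re}\ip{x_1\phi}{\nabla_1\phi}$ we get $\norm\phi\le C\norm{\nabla\phi}$. So there is a Green's operator $G:\cL\to\cV$, defined by $Q(Gu,\eta)=\ip u\eta$. Computing $Q(x_\mu\phi,\eta)-Q(\phi,x_\mu\eta)=-2\ip{\nabla_\mu\phi}\eta$ yields
\begin{equation}\label{commutator}
[x_\mu,G]=-2G\nabla_\mu G .
\end{equation}

Let $H\subset\cM$ be the orthogonal complement of the closed range of $\fD$, with projection $\Pi$. The \textbf{local Nahm transform} is the tuple $T_\mu=\Pi x_\mu|_H$. An ASD connection on a bounded open set is the case $\cN=0$, $\cV=W_0^{1,2}$.

For $h\in H$, let $h_E$ be its component in $\cL\otimes S$, and put $\gamma h=Gh_E$. The first identity below extends one of \cite{Li}.

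\begin{lem}\label{toeplitz}
The $T_\mu$ satisfy (\ref{ADHM}), and for $h\in H$
\begin{equation}\label{Th}
T_\mu h-x_\mu h=\fD(\bar\sigma_\mu\gamma h),\qquad \sum_\mu\bar\sigma_\mu\gamma T_\mu h=\bar x\,\gamma h .
\end{equation}
\end{lem}

\begin{proof}
We have $\fD(f\chi)=f\fD\chi+(Df)\chi$. Therefore
\[
\ip{x_\mu h}{\fD\chi}=-\ip{h_E}{\sigma_\mu\chi}=-\ip{\fD\bar\sigma_\mu\gamma h}{\fD\chi},
\]
which is the first identity. It gives
\[
\ip{[T_\nu,T_\mu]h}{h'}=Q\big((\sigma_\mu\bar\sigma_\nu-\sigma_\nu\bar\sigma_\mu)\gamma h,\gamma h'\big).
\]
The matrices on the right are anti-self-dual in $\mu,\nu$, so (\ref{ADHM}) holds. By (\ref{fierz}), the first identity also gives $\sum\bar\sigma_\mu(T_\mu h)_E=\bar xh_E-2\bar D\gamma h$. Apply $G$ and use (\ref{commutator}).
\end{proof}

\subsection{Uniqueness}

Write $\ez=e^{iz\cdot x}$. Let $\cV_1\subset\cV$ be the span of the sections $f\,(\gamma h)_j$, with $f$ smooth, $h\in H$ and $j=1,2$.

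\begin{lem}\label{dense}
$\cV_1$ is dense in $\cV$.
\end{lem}

\begin{proof}
We begin with a calculation from \cite{BvB}, also used in \cite{Li}. For $\chi\in\cV\otimes S$ we have $\Pi\chi=\chi+\fD G\bar D\chi$. Together with (\ref{commutator}) this gives, for $u\in\cL$,
\[
\sum_\mu[x_\mu,[x_\mu,G]]u=8\Big(G^2+\sum_\mu G\nabla_\mu G\nabla_\mu G\Big)u=4\sum_j\big(\gamma\,\Pi((Gu)e_j)\big)_j\in\cV_1 .
\]
Fix $u\in\cV$, and put $v(z)=\mathbf e_{-z}G\ez u$. This is a smooth $\cV$-valued function, and its Laplacian in $z$ lies in $\cV_1$. So if $\eta$ is $Q$-orthogonal to $\cV_1$, then $Q(v(z),\eta)$ is harmonic in $z$.

From $i|z|^2\ez u=z\cdot\nabla(\ez u)-\ez\,z\cdot\nabla u$ and skew-symmetry, we get $Q(G\ez u)\le C|z|^{-2}$. Hence, as $z\to\infty$, $v(z)$ stays bounded in $\cV$ and tends to zero in $\cL$. So it tends to zero weakly in $\cV$. The harmonic function therefore vanishes. At $z=0$ this says $\ip u\eta=0$ for all $u\in\cV$, so $\eta=0$.
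\end{proof}

\begin{prop}\label{unique}
Every unitary equivalence between the transforms of two connections with sources is induced by a unique isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{dense} and (\ref{Th}), the elements $fh$ and the space $\cV_1\otimes S$ span a dense subspace of $\cM$. We show that $(H,T_\mu)$ determines the inner products of these generators.

Consider $C(z)=\Pi\ez|_H$, and let $\hat\nabla_\mu C=\partial_\mu C-iCT_\mu$. Since $\Pi\ez\fD\chi=-i\Pi\ez z\chi$, the two identities (\ref{Th}) give in turn
\begin{equation}\label{Cz}
\hat\nabla_\mu C=-\Pi\ez\,z\bar\sigma_\mu\gamma,\qquad \sum_\mu\hat\nabla_\mu^2C=-4\Pi\ez\gamma .
\end{equation}
Hence $\sum\hat\nabla_\mu^2C=4|z|^{-2}z\cdot\hat\nabla C$, that is, $\sum\hat\nabla_\mu^2(|z|^{-2}C)=0$ for $z\neq0$. (This is the Green's function of the transformed connection, as in \cite{BvB}.)

Let $C'$ come from another connection with sources having the same transform. For $h\in H$, the function $v=|z|^{-2}(C-C')^*h$ satisfies $\sum(\partial_\mu+iT_\mu)^2v=0$. By Kato's inequality, $|v|$ is subharmonic on $\R^4\setminus\{0\}$. It is $O(|z|^{-1})$ at the origin, because $C(0)=C'(0)$, and it tends to zero at infinity. Comparison with $\delta(1+|z|^{-2})$, for $\delta\to0$, gives $v=0$. So $C$ is determined, and with it all the products $\ip{fh}{h'}$.

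For $z\neq0$ the matrices $z\bar\sigma_\mu$ span all matrices. So (\ref{Cz}) determines the Fourier transforms of the functions $\ip{(\gamma h)_i(x)}{(h'_E)_j(x)}$, and hence these functions.

Likewise, (\ref{Th}) expresses $\fD((\gamma h)_ie_j)$ as a universal linear combination of the elements $T_\mu h-x_\mu h$. Taking components expresses $\nabla_\nu(\gamma h)_i$ through the $(T_\mu h)_E-x_\mu h_E$. By skew-symmetry and the Leibniz rule, the distributional derivatives of $\ip{(\gamma h)_i(x)}{(\gamma h')_j(x)}$ are thus determined. This function has compact support, so it is determined too.

Matching generators therefore defines a unitary $\cM\to\cM'$ which commutes with functions. On $\cL\otimes S$ it comes from a unitary $\cL\to\cL'$, which is a measurable gauge transformation, and it maps $\cN$ to $\cN'$. By the preceding paragraph it intertwines $\fD$ on $\cV_1\otimes S$, and so on $\cV\otimes S$ by Lemma \ref{dense}. It is unique because any isomorphism commutes with $\gamma$.
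\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
All operator data $(K,T_\mu)$ are the transform of a connection with sources whose bundle is $E_y=\ker\cD_y$.
\end{prop}

\begin{proof}
\emph{Step 1: no mass escapes.} Choose $R$ so that $\cD_y$ is invertible for $|y|\ge R-1$. There $\psi_k=0$, so $\ip{\Gamma k}k$ is harmonic by (\ref{density}). It is asymptotic to $\norm k^2|y|^{-2}$, so its flux through $\partial B(R)$ is $-4\pi^2\norm k^2$. Applying (\ref{density}) to the regularised data gives $\int_{B(R)}|\psi^\epsilon_k|^2\to\norm k^2$. By Lemma \ref{reg}(a), the integral over the complement tends to zero.

\emph{Step 2: the spaces.} Fix a sequence $\epsilon\to0$ and a free ultrafilter. Form the ultraproduct of the spaces $L^2(\R^4,E^\epsilon)$, namely bounded sequences with the limiting inner product, modulo null sequences. Brackets denote classes.

Let $\cV_0$ be the span of the $[f\phi_w^\epsilon]$, with $f\in C_c^\infty(\R^4)$ and $w\in W=K^2$, and let $\cL$ be its closure. By Lemma \ref{reg}(b) and dominated convergence, $[f\phi^\epsilon_w]\mapsto fP_yw/2\pi$ identifies $\cL$ with $L^2(E)$. We write $\phi_w$ for $P_yw/2\pi\in\cV_0$.

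By Step 1, $\Psi k=[\psi^\epsilon_k]$ is an isometry. Let $\cM$ be the closed span of $\cL\otimes S$ and the $f\Psi k$, and let $\cN$ be the orthogonal complement of $\cL\otimes S$ in $\cM$. Continuous functions act on these separable spaces through $C(\overline{B(R)})$. This gives the spectral measure on $\cN$.

\emph{Step 3: the operators.} Represent $\phi,\eta\in\cV_0$ by sums $\phi^\epsilon,\eta^\epsilon$ of the form $\sum f_j\phi^\epsilon_{w_j}$. By (\ref{fields}), $\nabla\eta^\epsilon$ and $\nabla^2\eta^\epsilon$ are bounded in $L^2$. Put
\[
Q(\phi,\eta)=\lim\ip{\nabla\phi^\epsilon}{\nabla\eta^\epsilon}=-\ip\phi{[\nabla^2\eta^\epsilon]}.
\]
The last expression and symmetry show that $Q$ is independent of the representatives. They also show that $Q$ is the form of a nonnegative symmetric operator on $\cL$, so it is closable. Let $\cV$ be the domain of its closure.

Define $\nabla_\mu\phi$ as the projection of $[\nabla_\mu\phi^\epsilon]$ to $\cL$, and put $\fD\chi=[D\chi^\epsilon]$, which lies in $\cM$ by (\ref{fields}). Then $\norm{\nabla\phi}^2\le Q(\phi)$. Since $E^\epsilon$ is ASD, $\norm{\fD\chi}^2=Q(\chi_1)+Q(\chi_2)$. So these operators are well defined and extend to $\cV$. Skew-symmetry and the Leibniz rule pass to the limit. In particular $\norm\phi\le C\norm{\nabla\phi}$, so $\cV$ is complete under $Q$. The component $\Phi$ of $\fD$ in $\cN$ commutes with functions, because $(Df)\chi\in\cL\otimes S$. We have obtained a connection with sources. Let $(H,\hat T_\mu)$ be its transform.

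\emph{Step 4: identification.} Since $\bar D\psi_k^\epsilon=0$, we have $\Psi K\subset H$. By (\ref{fields}), the following holds as an identity of rows in $\cM^2$:
\[
\big(\fD(\phi_we_1),\fD(\phi_we_2)\big)=\sum_\mu(\Psi T_\mu w-x_\mu\Psi w)\sigma_\mu .
\]
Applying $\Pi$ gives $\hat T_\mu\Psi=\Psi T_\mu$. Comparison with (\ref{Th}) and (\ref{fierz}) then gives $\phi_w=2\tr(\gamma\Psi w)$. So $\cM$ is generated, over the smooth functions, by $\Psi K$ and the components of $\gamma\Psi K$.

The subspace $\Psi K$ reduces the $\hat T_\mu$. By Proposition \ref{unique}, the reflection of $H$ which is $1$ on $\Psi K$ and $-1$ on its complement comes from an automorphism. This automorphism fixes all the generators, so it is the identity. Hence $H=\Psi K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Lemma \ref{toeplitz} and Propositions \ref{unique} and \ref{exist} give the bijection and the description of $E$. If the data are ideal, then $E=0$. In that case $H=\cN$, and the operators $T_\mu=x_\mu$ commute. If the $T_\mu$ commute, then $\cD_y^*\cD_y=\Delta_y\oplus\Delta_y$. So $\ker\cD_y\ne0$ only at joint eigenvalues, of which there are at most countably many.
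\end{proof}

\subsection{An example: connections which are not ASD}

\begin{eg}\label{nonASD}
Let $A$ be \emph{any} smooth unitary connection on a nonzero bundle over a bounded open set, with $\mathsf F$ bounded. Choose $\lambda>\sup|\mathsf F|$, and put
\[
\cV=W_0^{1,2},\qquad \cN=L^2(E\otimes S),\qquad \Phi=(\lambda+\mathsf F)^{1/2}.
\]
Since $\norm{D\chi}^2=\norm{\nabla\chi}^2-\ip{\mathsf F\chi}\chi$, the Weitzenb\"ock condition holds with $Q(\phi)=\norm{\nabla\phi}^2+\lambda\norm\phi^2$. The transform is a solution of (\ref{ADHM}) from which $A$ can be recovered.

This solution is pure. Indeed, by Theorem \ref{classification} an ideal summand would be a subspace of $\cN$ orthogonal to the dense range of $\Phi$. As $\cN\neq0$, it is not the transform of any connection without sources, however rough. So sources cannot be omitted from Theorem \ref{classification}.
\end{eg}

\end{document}
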